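\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Log}{\operatorname{Log}}

\title[Non-computable dimensions of Julia sets]{The Hausdorff dimension of a real quadratic Julia set can be non-computable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hausdorff dimension, computability, Poincar\'e series, renormalization.}
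\subjclass[2020]{37F35, 03D78, 68Q17}

\begin{document}

\begin{abstract}
We construct a computable real parameter $c$ such that the Hausdorff dimension of the Julia set $J_c$ of $z^2+c$ is not a computable number. In fact, every number in $[1,2]$ that can be computed from below is the Hausdorff dimension of $J_c$ for some computable complex $c$. Given the digits of $c$, all these Julia sets can be drawn in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

Much work has gone into computing the Hausdorff dimension of the Julia set $J_c$ of $f_c(z)=z^2+c$. For hyperbolic maps the problem is solved. The dimension depends analytically on $c$ by a theorem of Ruelle \cite{Rue}, and the algorithms of McMullen \cite{McM3} and of Jenkinson and Pollicott \cite{JP} find it to any precision.

On the boundary of the Mandelbrot set the dimension is discontinuous. This was shown by Shishikura \cite{Shi}, and along the real axis by Douady, Sentenac and Zinsmeister \cite{DSZ} at $c=1/4$; see also Dobbs, Graczyk and Mihalache \cite{DGM} for $c=-2$. Discontinuity rules out a single algorithm for all parameters, but it says nothing about the computability of any one value. In Shishikura's examples, for instance, the value is $2$.

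Dudko, Gorbovickis and Tucker \cite{DGT} gave an algorithm that produces rigorous lower bounds for every $c\in[-2,2]$. By a theorem of Przytycki \cite{Prz}, these bounds converge to the hyperbolic dimension of $J_c$. The problem of bounding the rate of convergence when the critical point is recurrent is pointed out in \cite{DGT} and left open there. Without a rate, one cannot tell how close a bound is to the truth. For the Feigenbaum map, the results of \cite{DGT,DS} only place the dimension between $1.49781$ and $2$.

The known negative results concern pictures of $J_c$. Braverman and Yampolsky \cite{BY} found computable parameters with non-computable Julia sets. These have Siegel disks, so they cannot be real. Real quadratic Julia sets are always computable, although Rojas and Yampolsky \cite{RY} proved that their time complexity can be arbitrarily high.

This leaves the question whether the dimension of $J_c$ is computable whenever $c$ is. We show that it need not be, even for real maps whose pictures are easy to draw.

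\begin{theorem}\label{t:intro}
There is a computable real parameter $c$ such that $J_c$ is poly-time computable with an oracle for $c$, while the Hausdorff, box and hyperbolic dimensions of $J_c$ all equal the same non-computable number.
\end{theorem}

For this $c$, the bounds of \cite{DGT} have no computable rate of convergence, and neither does any other algorithm. We also determine exactly which numbers in $[1,2]$ occur as hyperbolic dimensions for computable $c$. This parallels the description of conformal radii of Siegel disks in \cite{BY}.

The strategy comes from \cite{RY}. There, the parameter is repeatedly moved just past the cusp of a small copy of the Mandelbrot set. Each move is too small for a machine to notice, it changes the answer by a definite amount, and semicontinuity protects the change from later moves. In \cite{RY} the size of the change is dictated by the current parameter, and the machines are defeated in a fixed order, which requires a bound on their running time. Our main step, Theorem~\ref{t:jump}, shows that a jump of the dimension of \emph{prescribed} size is available at every stage. This is what removes the time bound. Its proof uses the rescaling near Misiurewicz parameters from \cite{DH,McMU}. The idea that a deep renormalization contributes little to the Poincar\'e series is due to Avila and Lyubich \cite{AL1,AL2}.

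\section{Preliminaries}

\subsection*{Computability of numbers and sets}

We refer to \cite{BY} for background. A real or complex number is \emph{computable} if some algorithm, on input $n$, outputs a rational approximation of it with error less than $2^{-n}$. A property of finite data is \emph{semi-decidable} if some algorithm halts exactly on the inputs that have the property.

\begin{defn}
A real number is \emph{lower computable} if it is the limit of a strictly increasing sequence of rationals produced by an algorithm.
\end{defn}

Computable reals are lower computable, but not conversely. If $(M_j)_{j\ge1}$ lists all Turing machines, then
\begin{equation}\label{e:halt}
H=\sum_{M_j\text{ halts}}4^{-j}
\end{equation}
is lower computable, and computing it would solve the Halting Problem.

An \emph{oracle} for $c$ returns a dyadic $2^{-m}$-approximation of $c$ at a cost of $m$ time units.

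\begin{defn}
Let $|c|\le2$. The set $J_c$ is \emph{poly-time computable} if a machine with an oracle for $c$ does the following in time polynomial in $n$. Given $x\in2^{-n}\ZZ[i]$ with $|x|\le4$, it outputs $1$ if $\dist(x,J_c)<2^{-n}$, outputs $0$ if $\dist(x,J_c)>2\cdot2^{-n}$, and outputs either value otherwise.
\end{defn}

\subsection*{Dimensions of Julia sets and the statement of the main result}

We write $D(z,r)$ for an open disk, and $D_r=D(0,r)$. Let $K_c$ be the filled Julia set of $f_c$, let $P_c$ be the closure of $\{f_c^k(0):k\ge1\}$, and let $\M$ be the Mandelbrot set. For $c\in\M$ we have $P_c\subset K_c\subset\overline{D_2}$. A parameter is \emph{Misiurewicz} if $0$ is strictly preperiodic. In that case all cycles are repelling and $K_c=J_c$. Misiurewicz parameters are algebraic numbers, can be listed by an algorithm, and form a dense subset of $\partial\M$.

We denote Hausdorff and box dimension by $\dim_H$ and $\dim_B$. A \emph{hyperbolic set} is a compact forward invariant subset of $J_c$ on which some iterate of $f_c$ is expanding. The \emph{hyperbolic dimension} $d(c)$ is the supremum of the Hausdorff dimensions of such sets, so $d(c)\le\dim_HJ_c$. We use the following known facts.

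\begin{enumerate}
\item[(A)] There is a probability measure $\mu$ on $J_c$ such that $\mu(f_c(X))=\int_X|f_c'|^{d(c)}d\mu$ for each Borel set $X$ on which $f_c$ is injective (Denker--Urba\'nski and Przytycki; see \cite{McM2}). It charges every disk meeting $J_c$.
\item[(B)] If $0\notin J_c$, or if $c$ is Misiurewicz, then $d(c)=\dim_HJ_c<2$ \cite{McM2}.
\item[(C)] On the connected set $\CC\setminus\M$, the function $d$ is continuous and tends to $0$ at infinity. For $c\notin\M$ and $s>d(c)$, Bowen's formula gives $\sum_{f_c^k(x)=z}|Df_c^k(x)|^{-s}\to0$ uniformly for $z$ near $J_c$ \cite{Rue}.
\item[(D)] There are $c\in\partial\M$ with $d(c)=2$ \cite{Shi}.
\item[(E)] We have $1<d(1/4)<\liminf_{\eps\searrow0}d(1/4+\eps)$ \cite{Zdu,DSZ}.
\end{enumerate}

Set
$$t_*=\sup_{\lambda>1/4}d(\lambda).$$
By (E), $t_*>1$.

\begin{mainthm}
Let $t\in(1,2]$.
\begin{enumerate}
\item[(a)] There is $c\in\partial\M$ such that $J_c$ is poly-time computable and
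$$d(c)=\dim_HJ_c=\dim_BJ_c=t.$$
If $t\le t_*$, then $c$ can be chosen real.
\item[(b)] If $t$ is lower computable, then in both cases $c$ can also be chosen computable.
\item[(c)] Conversely, if $c$ is computable, then $d(c)$ is lower computable. If $c$ is computable and real, then $\dim_HJ_c$ is lower computable.
\end{enumerate}
\end{mainthm}

The value $t=1$ is attained at $c=-2$. Theorem~\ref{t:intro} follows by taking $t=1+\eps H$, with $H$ as in \eqref{e:halt} and a rational $\eps\in(0,t_*-1)$. We make no claim about the time needed to compute $c$ itself.

\section{Proof of the Main Theorem}

The letter $C$ denotes a constant that may change from line to line, and $\asymp$ means equality up to a bounded factor. We write $f$ for $f_c$ when the parameter is clear.

\subsection{Bounding the dimension from both sides}

For $s>0$, an \emph{$s$-certificate} for $f_c$ consists of a disk $B$ and distinct branches $\psi_1,\dots,\psi_l$ of some $f_c^{-k}$, $k\ge1$, univalent near $\overline B$, such that
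$$\psi_i(\overline B)\subset B\quad\text{and}\quad\sum_i\min_{\overline B}|\psi_i'|^s>1.$$
The next lemma is an effective form of the lower semicontinuity of $d$ from \cite{Shi}; compare \cite{DGT,Prz}.

\begin{lemma}\label{l:cert}
We have $d(c)>s$ if and only if $f_c$ has an $s$-certificate. In that case, some certificate is valid for all parameters in a closed rational disk $\Delta$ with $c$ in its interior. For rational $s$, the existence of a certificate valid throughout a given such $\Delta$ is semi-decidable.
\end{lemma}

\begin{proof}
The branches in a certificate have disjoint images and contract the hyperbolic metric of $B$. By Bowen's formula their limit set has dimension greater than $s$, and its orbit is a hyperbolic set.

Conversely, let $X$ be a hyperbolic set with $\dim_HX>s$. There is $r>0$ such that, for all $x\in X$ and $k\geq1$, the branch of $f^{-k}$ sending $f^k(x)$ to $x$ is univalent on $D(f^k(x),3r)$, with derivative exponentially small in $k$. Cover $X$ by finitely many disks $B_i$ of radius $r$ centered in $X$, and take $N$ with $f^N(B_i)\supset J_c$ for all $i$. Choose $y\in X$, not a critical value of $f^N$, all of whose neighborhoods in $X$ have dimension greater than $s$. Near the closure of a small disk $Y=D(y,2\eps)$ there are univalent branches $\chi_i$ of $f^{-N}$ with values in $B_i$.

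For large $k$, the set $X\cap D(y,\eps)$ is covered by sets $\psi(\overline{B_i})\subset Y$, where $\psi$ is one of the above branches of $f^{-k}$. The sum of the $s$-th powers of their diameters tends to infinity with $k$. By the Koebe distortion theorem, for large $k$ and some $i$ the maps $\chi_i\circ\psi$ form an $s$-certificate on $B_i$.

A certificate survives small changes of $c$ and $B$, so $B$ may be taken rational. The branches are iterated square roots, and validity on $\Delta$ amounts to finitely many strict inequalities on $\Delta\times\overline B$, including the non-vanishing of the radicands. If true, these can be verified in finite time.
\end{proof}

By Lemma~\ref{l:cert} and (D), the supremum of $d$ outside $\M$ is $2$. So (C) gives
\begin{equation}\label{e:range}
d(\CC\setminus\M)\supset(0,2),\qquad d\big((1/4,\infty)\big)\supset(0,t_*).
\end{equation}

For upper bounds we use the transfer operator
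$$L_{c,s}u(z)=\sum_{f_c(x)=z}|f_c'(x)|^{-s}u(x),$$
acting on functions with values in $[0,\infty]$. We often drop the subscripts. For $c\in\M$, the \emph{Poincar\'e series} is $\sum_kL^k1(6)$. Borrowing a device of Patterson \cite{Pat}, we insert slowly growing weights:
$$\Theta_s(c)=\sum_{k\ge0}a_k\,L_{c,s}^k1(6),\qquad a_k=\exp(k^{1/3}).$$
Note that $a_{j+k}\le a_ja_k$. The partial sums are continuous in $c$, so $\Theta_s$ is lower semicontinuous on $\M$. For $k\ge1$, each branch of $f^{-k}$ maps $D(6,4)$ into $D_{\sqrt{12}}$, so its derivative at $6$ has modulus less than $1$. Hence $\Theta_s(c)$ is non-increasing in $s$.

Put $E=\overline{D_6}$, so that $f^{-1}(E)\subset E$. In the next lemma, (ii) is due to Bishop \cite{Bis}, and (iii) follows the usual passage from escape times to running times, as in \cite{DY}.

\begin{lemma}\label{l:upper}
Let $c\in\M$ and $0<s\le2$.
\begin{enumerate}
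\item[(i)] $\area(f^{-k}(E)\setminus K_c)\le C\,\Theta_s(c)/a_k$, with an absolute constant $C$.
\item[(ii)] If $\area K_c=0$ and the Poincar\'e series converges, then the upper box dimension of $J_c$ is at most $s$.
\item[(iii)] If $\area K_c=0$ and $\Theta_s(c)<\infty$, then $J_c$ is poly-time computable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\{3\le|z|\le40\}$. Every escaping orbit starting in $E$ visits $A$. By the Koebe theorem, for $y\in A$ there is a bijection $f^{-k}(y)\to f^{-k}(6)$ which changes $|Df^k|$ by a bounded factor. Also, $f$ is a local isometry of the hyperbolic metric of $\CC\setminus K_c$. As $K_c$ is connected, the density of this metric is $\asymp1/\dist(z,K_c)$ for $|z|\le40$. Thus
\begin{equation}\label{e:dist}
\dist(z,K_c)\asymp|Df^k(z)|^{-1}\quad\text{if }f^k(z)\in A.
\end{equation}

(i) The set in question lies in $\bigcup_{j\ge k}f^{-j}(A)$. By a change of variables, $\area f^{-j}(A)\le CL_{c,2}^j1(6)\le CL_{c,s}^j1(6)$. Now sum over $j\ge k$.

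(ii) Let $0<\dist(z,K_c)<\eps<1$. Then $f^k(z)\in A$ for some $k$, and $|Df^k(z)|^{-1}\le C\eps$ by \eqref{e:dist}. The same change of variables bounds the area of the $\eps$-neighborhood of $K_c$ by $C\eps^{2-s}\sum_kL^k1(6)$.

(iii) Here $K_c=J_c$. If $f^k(z)\in A$, then $\dist(z,J_c)\le C(\Theta_s(c)/a_k)^{1/s}$. So for a suitable $N=O(m^3)$, the set $f^{-N}(E)$ lies within $2^{-m}$ of $J_c$.

Given $z\in E$ and $m$, compute up to $N$ iterates of $z$ with error less than $1$, and stop at the first $k$ for which the computed modulus exceeds $4$. Then $f^k(z)\in A$, and we let $\delta(z)$ be $|Df^k(z)|^{-1}$, computed up to a factor of $2$. If there is no such $k$, let $\delta(z)=0$. Working with $O(N)$ bits suffices, since $f'$ is bounded on $E$ and $|Df^k(z)|$ is bounded below. For some constant $C_0$,
$$\delta(z)/C_0\le\dist(z,J_c)\le C_0\delta(z)+2^{-m}.$$
To decide a pixel $(x,n)$, take $m=n+m_0$, where $2^{m_0}\ge2(C_0^2+1)$. Output $1$ exactly when some $z\in2^{-m}\ZZ[i]$ with $|z-x|\le\frac32\cdot2^{-n}$ has $\delta(z)\le C_02^{-m}$. This answer is correct, and the number of points tested is bounded.
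\end{proof}

The next lemma is a version of Sullivan's shadow argument; see \cite{AL2} for results of this kind.

\begin{lemma}\label{l:shadow}
If $c\in\M$ and $J_c\not\subset P_c$, then the Poincar\'e series converges for all $s>d(c)$.
\end{lemma}

\begin{proof}
Choose $B=D(z_0,r)$ with $z_0\in J_c$ and $D(z_0,2r)\cap P_c=\emptyset$. The branches $\psi$ of $f^{-k}$ have bounded distortion on $B$. Their derivatives tend to $0$ uniformly as $k\to\infty$, since a non-constant limit would give a disk meeting $J_c$ on which infinitely many iterates are uniformly bounded.

Let $\mathcal F_j$ be the set of all branches with $2^{-j-1}<|\psi'(z_0)|\le2^{-j}$. Distinct branches of equal depth have disjoint images. If two members of $\mathcal F_j$, of depths $k<k'$, have intersecting images of $B$, then some branch of depth $k'-k$ has derivative $\asymp1$ on $B$. Thus $k'-k$ is bounded. So the sets $\psi(B)$, $\psi\in\mathcal F_j$, have bounded overlap.

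By (A), $\mu(\psi(B))\asymp2^{-jd(c)}$, and hence $\#\mathcal F_j\le C2^{jd(c)}$. It follows that $\sum_kL^k1$ converges on $B$. By the Koebe theorem along a path from $B$ to $6$ in $\CC\setminus K_c$, it converges at $6$.
\end{proof}

\begin{lemma}\label{l:mis}
Let $c$ be Misiurewicz and $s>0$, and set
$$u(z)=\prod_{p\in P_c}|z-p|^{-s/2},\qquad Z_k=\sup_{E\setminus P_c}\frac{L^ku}{u}.$$
If the Poincar\'e series converges, in particular if $s>d(c)$, then $Z_k\to0$ exponentially and $\Theta_s(c)<\infty$. For Misiurewicz $c$ and positive rationals $s,S$, the inequality $\Theta_s(c)<S$ is semi-decidable.
\end{lemma}

\begin{proof}
Since $f(P_c)\subset P_c$, $c\in P_c$ and $0\notin P_c$, the function
$$Q(x)=x^{-2}\prod_{p\in P_c}\frac{f(x)-p}{x-p}$$
is a polynomial. By the chain rule,
$$\frac{L^ku(z)}{u(z)}=2^{-ks}\sum_{f^k(x)=z}\ \prod_{j<k}|Q(f^j(x))|^{s/2}.$$
With preimages counted with multiplicity, the right side is continuous and subharmonic in $z$. So $Z_k$ is its maximum on $\partial E$.

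Each $z$ near $p=f^j(0)$, $j\geq 1$, has an $f^j$-preimage $x$ near $0$ with $|Df^j(x)|\asymp|z-p|^{1/2}$. Therefore $u\le C\sum_{j=1}^{\#P_c}L^j1$ on $E$. Applying $L^k$, and using the Koebe theorem on $\partial E$, we get
$$Z_k\le C\sum_{j=1}^{\#P_c}L^{k+j}1(6)\longrightarrow0.$$
The decay is exponential because $Z_{j+k}\le Z_jZ_k$. As $u$ is bounded below on $E$,
\begin{equation}\label{e:Z}
L^k1\le CZ_k\,u\quad\text{on }E,
\end{equation}
with an explicit $C$. Hence $\Theta_s(c)<\infty$.

The formula above lets us compute each $Z_k$. Once we find a $k$ with $Z_k<1$, inequality \eqref{e:Z} bounds the tails of $\Theta_s(c)$ explicitly, and we can compute $\Theta_s(c)$ to any precision.
\end{proof}

\subsection{Jumps of prescribed size}

The following theorem inserts a tiny copy of a chosen Cantor Julia set $J_\lambda$ near the critical point, at almost no cost in $\Theta_s$. In the real case, the new parameters lie just past the cusps of small copies of $\M$, and for $\lambda$ near $1/4$ the inserted set is an imploded cauliflower.

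\begin{theorem}\label{t:jump}
Let $\hat c$ be a Misiurewicz parameter and let $\lambda\notin\M$. There are Misiurewicz parameters $c_m\to\hat c$ such that
\begin{enumerate}
\item[(i)] $\liminf d(c_m)\ge d(\lambda)$;
\item[(ii)] $\limsup\Theta_s(c_m)\le\Theta_s(\hat c)$ for every $s>\max(d(\hat c),d(\lambda))$.
\end{enumerate}
If $\hat c$ is real and $\lambda>1/4$, then the $c_m$ can be chosen real.
\end{theorem}

We first construct the parameters and estimate their renormalizations. In the real case we use two standard properties of a real Misiurewicz map \cite{dMvS}: the real preimages of $0$ are dense in $K_{\hat c}\cap\RR$, and the real periodic points are dense in a real neighborhood of $0$.

\medskip\noindent{\bf Rescaling.}
Choose $\ell\geq1$ so that $\alpha=f_{\hat c}^\ell(0)$ is periodic, and let $q$ be twice its period. For $c$ near $\hat c$, let $\sigma(c)$ be the multiplier of $f_c^q$ at the continuation of $\alpha$. Put $\sigma=\sigma(\hat c)$; in the real case $\sigma>1$. On a small disk $D_\eps$ we have a linearizing map $\kappa_c$ at this point, and a univalent map $h_c$, with
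$$f_c^q(\kappa_c(z/\sigma(c)))=\kappa_c(z),\quad\kappa_c'(0)=1,\quad f_c^{\ell-1}\circ h_c=\kappa_c,\quad h_{\hat c}(0)=\hat c.$$
The point $y(c)=h_c(0)$ continues $\hat c$ as a preperiodic point. By the transversality theorem of Douady and Hubbard \cite{DH}, the function $c-y(c)$ has a simple zero at $\hat c$.

The preimages of $0$ accumulate at $\alpha$, and $0\notin P_{\hat c}$. So some univalent branch of $f_c^{-\ell'}$ maps a disk $D_{r_0}$, $r_0<1$, into $\kappa_c(D_\eps)$. Write this branch as $\kappa_c\circ\xi_c$. Then
$$\varphi_{n,c}(z)=h_c\big(\sigma(c)^{-n}\xi_c(z)\big)$$
is a univalent branch of $f_c^{-(T-1)}$ on $D_{r_0}$, where $T=\ell+nq+\ell'$. All these maps are holomorphic in $c$, and in the real case we choose them real-symmetric. Put $\tau=\varphi_{n,c}'(0)$.

Let $\cN\subset\CC\setminus\M$ be a closed disk centered at $\lambda$. By Rouch\'e's theorem, for $\Lambda\in\cN$ and large $n$ the equation
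\begin{equation}\label{e:param}
c-\varphi_{n,c}(0)=\Lambda\tau^2
\end{equation}
has a unique solution $c=c(n,\Lambda)$ near $\hat c$. It is holomorphic in $\Lambda$, and in the real case it is real for real $\Lambda$. From now on $c$ denotes this solution. Since $c-\hat c$ is exponentially small in $n$, we have, uniformly in $\Lambda$,
\begin{equation}\label{e:tau}
\tau\sigma^n\to\tau_*\ne0\qquad\text{and}\qquad|c-y(c)|\le C|\tau|.
\end{equation}

Set $\Phi(\zeta)=\tau^{-2}(\varphi_{n,c}(\tau\zeta)-\varphi_{n,c}(0))$. By the Koebe theorem, $\Phi\to\mathrm{id}$ locally uniformly as $n\to\infty$, and we can fix $r<r_0/2$, independent of $n$, so that
\begin{equation}\label{e:Phi}
|\Phi'-1|\le1/10\quad\text{on }D_{2\rho},\qquad\text{where }\rho=r/|\tau|.
\end{equation}
Restrict $\Phi$ to $D_{2\rho}$ and define $G=\Phi^{-1}\circ f_\Lambda$, a branched double covering of $D_{2\rho}$. By \eqref{e:param},
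$$f_c^T(\tau\zeta)=\tau G(\zeta).$$
For large $n$, the domain of $G$ lies in $\{|\zeta|^2<3\rho\}$, and $U=G^{-1}(D_\rho)$ satisfies
\begin{equation}\label{e:U}
\{|\zeta|^2<0.8\rho\}\subset U\subset D_\rho.
\end{equation}

As $0\in J_{\hat c}$, we can fix a periodic point $w$ of $f_{\hat c}$ with $0<|w|<r/4$. In the real case we take $w$ real, with $w/\tau_*>0$. Let $w(c)$ be its continuation, and put $W=w(c)/\tau$ and $v_k=G^k(0)$.

\begin{lemma}\label{l:land}
There are $n(m)\to\infty$ and $\Lambda_m\to\lambda$ such that, for large $m$, the choice $n=n(m)$, $\Lambda=\Lambda_m$ gives
$$v_{m+1}=W\quad\text{and}\quad|v_k|^2<0.3\rho\ \text{ for }k\le m.$$
In the real case $\Lambda_m$ is real.
\end{lemma}

\begin{proof}
By \eqref{e:Phi}, there is $R_0\ge4$ such that $f_\Lambda(\zeta)/\zeta^2$ and $G(\zeta)/\zeta^2$, when defined, lie in $D(1,1/2)$ for $|\zeta|\ge R_0$. The escape rate $\gamma(\Lambda)=\lim2^{-k}\log|f_\Lambda^k(0)|$ is positive, harmonic and non-constant outside $\M$, and strictly increasing on $(1/4,\infty)$. After shrinking $\cN$, we can fix $k_0$ such that on $\cN$
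$$|f_\Lambda^{k_0}(0)|>R_0\quad\text{and}\quad2^{-k_0}\big(\log|f_\Lambda^{k_0}(0)|+1\big)<\tfrac32\gamma(\lambda).$$
For large $n$, the same inequalities hold for $v_{k_0}$. Let $n=n(m)=\lfloor2^{m+1}\gamma(\lambda)/\log|\sigma|\rfloor$, so that $\log\rho=2^{m+1}\gamma(\lambda)+O(1)$.

Fix a branch of $\log f_\Lambda^{k_0}(0)$ on $\cN$, and the nearby branch of $\log v_{k_0}$. As long as $v_k$ is defined, set
$$b_k(\Lambda)=2^{-k_0}\log v_{k_0}+\sum_{j=k_0}^{k-1}2^{-j-1}\Log\frac{v_{j+1}}{v_j^2}.$$
Then $v_k=\exp(2^kb_k)$ and $\operatorname{Re}b_k<\frac32\gamma(\lambda)$. For $k<m$ this gives $|v_k|^2\le C\rho^{3/4}$, so $v_k\in U$. Thus $b_m$ is defined and holomorphic on all of $\cN$. As $m\to\infty$, each term converges to the corresponding term for $f_\Lambda$, and the tails are uniformly small. Hence $b_m\to b$ uniformly, where $\operatorname{Re}b=\gamma$.

By \eqref{e:tau} and \eqref{e:Phi}, the ratio of $\Phi(W)-\Lambda$ to the constant $\sigma^nw/\tau_*$ lies in $D(1,1/2)$. So
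$$e_m(\Lambda)=2^{-m-1}\log(\Phi(W)-\Lambda)$$
is holomorphic on $\cN$, its oscillation is $O(2^{-m})$, and its real part tends to $\gamma(\lambda)$. Changing the branch adds any multiple of $2^{-m}\pi i$, so we can arrange that $e_m\to b(\lambda)$ uniformly. By Hurwitz's theorem, $b_m-e_m$ has a zero $\Lambda_m\to\lambda$. In the real case all the logarithms can be taken real on $\cN\cap\RR$, and the Intermediate Value Theorem gives a real zero $\Lambda_m\to\lambda$.

At $\Lambda_m$ we have $v_m^2+\Lambda=\Phi(W)$, that is, $v_{m+1}=W$. Since $|W|<\rho/4$, we get $|v_m|^2<0.3\rho$. Finally, $|v_k|$ is bounded for $k\le k_0$ and increasing for $k\ge k_0$.
\end{proof}

Set $c_m=c(n(m),\Lambda_m)$. The critical orbit lands on the repelling periodic point $w(c_m)$, so $c_m$ is Misiurewicz. In the rest of this subsection $m$ is large, $c=c_m$, and constants do not depend on $m$. The point $W$ is outside the domain of $G$, so $\cP=\{v_1,\dots,v_{m+1}\}$ is the whole postcritical set of $G$. Let $\cL$ be the transfer operator of $G$ with exponent $s$.

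\begin{lemma}\label{l:inner}
If $s>d(\lambda)$, there are $C$ and $\theta<1$ such that
$$\cL^i1(\zeta)\le C\theta^i\,|\tau|^{s/4}\,|\tau\zeta-w(c)|^{-s/2}\qquad\text{for all }i\ge1,\ \zeta\in D_\rho\setminus U.$$
\end{lemma}

\begin{proof}
Fix $R\ge2|\lambda|+4$ with $R^{s/4}\ge4$. We first show that, for some $\theta_0<1$,
\begin{equation}\label{e:bounded}
\cL^i1(\zeta)\le C\theta_0^i\,\dist(\zeta,\cP)^{-s/2}\qquad\text{for }|\zeta|\le R,\ i\ge0.
\end{equation}
The compact sets $f_\lambda^{-k}(\overline{D_R})$ shrink to $J_\lambda$, and each lies in the interior of the previous one. By (C), we can fix one of them, $\Omega=f_\lambda^{-k}(\overline{D_R})$, which misses the critical orbit of $f_\lambda$ and on which $L_{\lambda,s}^{i_0}1<1/2$ for some $i_0$. The preimages $\pm\sqrt{\Phi(\zeta)-\Lambda}$ under $G$ converge to those under $f_\lambda$. So for large $m$ we have $G^{-1}(\Omega)\subset\Omega$ and $G^{-k-1}(\overline{D_R})\subset\Omega$, while $\cL1\le C$ and $\cL^{i_0}1<1/2$ on $\Omega$. Thus $\cL^i1$ decays exponentially on $\Omega$, and it suffices to prove \eqref{e:bounded} for $i\le k+1$.

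Consider a backward orbit $\zeta_1,\dots,\zeta_i$ of $\zeta$ with $i\le k+1$. Since $0$ is not periodic for $f_\lambda$, at most one of these points lies in a fixed small disk around $0$. If none does, then $|DG^i(\zeta_i)|\ge1/C$. If $\zeta_j$ does, then
$$|DG^i(\zeta_i)|\ge|\zeta_j|/C\quad\text{and}\quad\dist(\zeta,\cP)\le|G^j(\zeta_j)-G^j(0)|\le C|\zeta_j|^2.$$
As $\dist(\zeta,\cP)\le2R$, this proves \eqref{e:bounded}.

Now let $\zeta\in D_\rho\setminus U$ with $\zeta\ne W$, and put $\delta=\min(\sqrt\rho/4,|\zeta-W|)$. Then
\begin{equation}\label{e:delta}
\delta\ge|\tau|^{-1/2}|\tau\zeta-w(c)|/C.
\end{equation}
By \eqref{e:U} and Lemma~\ref{l:land}, the disk $D(\zeta,\delta)\subset D_{2\rho}$ misses $\cP$. So each branch $\psi$ of $G^{-j}$ is univalent on this disk, and its image also misses $\cP$. The Koebe one-quarter theorem gives
\begin{equation}\label{e:quarter}
\dist(\psi(\zeta),\cP)\ge\delta|\psi'(\zeta)|/4.
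\end{equation}

Call a branch of depth $j\ge1$ \emph{outer} if the points $\zeta,\zeta_1,\dots,\zeta_{j-1}$ of its backward orbit all have modulus greater than $R$. By \eqref{e:Phi}, $|G(x)|>R$ implies $|G'(x)|\ge R^{1/2}$. Also $|\zeta_1|^2=|\Phi(\zeta)-\Phi(v_1)|\ge0.9\,\delta$, so $|G'(\zeta_1)|\ge\delta^{1/2}$. Summing over the at most $2^j$ outer branches of depth $j$, we get
$$\sum|\psi'(\zeta)|^{s/2}\le2^{-j}\qquad\text{and}\qquad\sum|\psi'(\zeta)|^s\le4\cdot2^{-j}\delta^{-s/2}.$$
A branch of depth $i$ is either outer, or first enters $\overline{D_R}$ at some time $j<i$. In the second case we apply \eqref{e:bounded} and \eqref{e:quarter} at the entry point. This yields
$$\cL^i1(\zeta)\le C\delta^{-s/2}\Big(2^{-i}+\sum_{j<i}2^{-j}\theta_0^{i-j}\Big).$$
With \eqref{e:delta}, the lemma follows for any $\theta\in(\max(1/2,\theta_0),1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:jump}]
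For $0<s<d(\lambda)$, an $s$-certificate for $f_\lambda$ persists for $G$ when $m$ is large. Rescaled by $\tau$, it is an $s$-certificate for $f_c$. This proves (i).

For (ii), fix $s>\max(d(\hat c),d(\lambda))$, and consider the finite measure
$$\nu=\sum_{k\le N}a_k\sum_{f_c^k(x)=6}|Df_c^k(x)|^{-s}\,\delta_x.$$
Its mass $|\nu|$ is a partial sum of $\Theta_s(c)$. All estimates below are uniform in $N$. Each atom has a unique depth $k$. If $f_c^j$ maps it into $E$, then $k\ge j$, because the orbit of $6$ leaves $E$ at once. Since $a_k\le a_ja_{k-j}$, we obtain
\begin{equation}\label{e:push}
\nu(X)\le a_j\int L_c^j(1_X)\,d\nu\qquad\text{whenever }f_c^j(X)\subset E.
\end{equation}

\smallskip\noindent\emph{Mass near preperiodic points.}
Let $p\in P_{\hat c}\cup\{w\}$. Its orbit avoids $0$ and lands on a repelling cycle, so $p$ has a continuation $p(c)$ as a preperiodic point. By linearization, for small $\eps$ there is $j\le C\log(1/\eps)$ such that $f_c^j$ maps $D(p(c),\eps)$ univalently into $E$, with $|Df_c^j|\ge1/(C\eps)$. By \eqref{e:push}, this disk has mass at most $Ca_j\eps^s|\nu|\le C\eps^{3s/4}|\nu|$. Summing over dyadic annuli gives
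\begin{equation}\label{e:sing}
\int_{D(p(c),\eps)}|z-p(c)|^{-s/2}\,d\nu\le C\eps^{s/4}|\nu|\qquad\text{for all }\eps>0.
\end{equation}

\smallskip\noindent\emph{Mass near the critical point.}
We claim that
\begin{equation}\label{e:crit}
\nu(D_\eta)\le\big(C\eta^{s/2}+o(1)\big)|\nu|\qquad\text{for }0<\eta<1,
\end{equation}
where $o(1)\to0$ as $m\to\infty$. Every atom escapes to infinity. So an atom in $\tau U$ first leaves $\tau U$ after some number $i\ge1$ of iterates of $f_c^T$, and lands in $\tau(D_\rho\setminus U)$. By \eqref{e:push}, Lemma~\ref{l:inner}, and \eqref{e:sing} with $p=w$,
$$\nu(\tau U)\le C|\tau|^{s/4}\sum_{i\ge1}a_{iT}\,\theta^i\,|\nu|\le C|\tau|^{s/4}\exp(T^{2/3})\,|\nu|.$$
Here we used $(iT)^{1/3}\le i^{2/3}+T^{2/3}$. As $|\tau|$ is exponentially small in $T$, this is $o(1)|\nu|$.

If $x\in D_\eta\setminus\tau U$, then $|x|^2\ge0.8\,r|\tau|$ by \eqref{e:U}, and so $|f_c(x)-y(c)|\le C|x|^2$ by \eqref{e:tau}. Hence $L_c(1_{D_\eta\setminus\tau U})(z)$ is at most $C|z-y(c)|^{-s/2}$, and it vanishes outside $D(y(c),C\eta^2)$. Now \eqref{e:push}, and \eqref{e:sing} with $p=\hat c$, complete the proof of \eqref{e:crit}.

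\smallskip\noindent\emph{Total mass.}
Let $Z_k$ be as in Lemma~\ref{l:mis} for $\hat c$. Given $\eps>0$, fix $k$ with $a_kZ_k<\eps$. We show that, for large $m$, the atoms of depth at least $k$ have total mass at most $C\eps|\nu|$, with $C$ independent of $\eps$.

By \eqref{e:push}, the atoms that visit $D_\eta$ at some time $j<k$ have mass at most
$$\nu(D_\eta)\sum_{j<k}a_j\sup_{D_\eta}L_c^j1.$$
Since $0\notin P_{\hat c}$, the suprema stay bounded for small $\eta$ and $c$ near $\hat c$. By \eqref{e:crit}, we can fix $\eta$ so that this mass is at most $\eps|\nu|$ for all large $m$.

The other atoms of depth at least $k$ lie in
$$X_c=\{x\in f_c^{-k}(E):|f_c^j(x)|\ge\eta\text{ for all }j<k\}.$$
Put $u_c(z)=\prod_{p\in P_{\hat c}}|z-p(c)|^{-s/2}$. The ratio $L_c^k(1_{X_c})(z)/u_c(z)$ is bounded and upper semicontinuous in $(c,z)$, for $c$ near $\hat c$ and $z\in E$. At $c=\hat c$ it is at most $CZ_k$, by \eqref{e:Z}. As $E$ is compact, it is at most $2CZ_k$ for $c$ close to $\hat c$. By \eqref{e:push} and \eqref{e:sing},
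$$\nu(X_c)\le Ca_kZ_k\int u_c\,d\nu\le C\eps|\nu|.$$

Thus $(1-C\eps)|\nu|\le\sum_{j<k}a_jL_c^j1(6)$ for all $N$ and all large $m$. The right side is continuous in $c$, and is at most $\Theta_s(\hat c)$ at $c=\hat c$. Letting $N\to\infty$, then $m\to\infty$, and then $\eps\to0$ proves (ii).
\end{proof}

\subsection{Constructing Julia sets of prescribed dimension}

In terms of the game of \cite{RY}, the plan is as follows. The Player hands out the digits of a Misiurewicz parameter, while the opponents try to compute the dimension. When one of them commits to an accurate estimate, the Player applies Theorem~\ref{t:jump}, keeping the digits already revealed and raising the dimension just beyond that estimate. Since the size of each raise can be prescribed, the opponents can be answered in whatever order they halt. We encode all the raises in one increasing sequence.

Let $t\in(1,2]$, and fix rationals $1<s_1<s_2<\cdots$ converging to $t$. We construct an integer $S$, Misiurewicz parameters $c_n$, and nested closed rational disks $\Delta_n$ such that:
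\begin{enumerate}
\item\label{i:disk} $c_n$ lies in the interior of $\Delta_n$, and $\diam\Delta_n<2^{-n}$;
\item\label{i:up} $\Theta_{s_n}(c_n)<S$;
\item\label{i:low} if $n\ge2$, some $s_{n-1}$-certificate is valid throughout $\Delta_n$.
\end{enumerate}
If $t\le t_*$, we also require $c_n$ to be real.

\medskip\noindent{\bf Base of induction.}
Let $c_1=-2$, so that $J_{c_1}=[-2,2]$ and $d(c_1)=1<s_1$. By Lemma~\ref{l:mis}, there is an integer $S>\Theta_{s_1}(c_1)$. Let $\Delta_1$ be any disk satisfying (\ref{i:disk}).

\medskip\noindent{\bf Step of induction.}
Suppose $c_n$ and $\Delta_n$ have been chosen. By (B) we have $\area K_{c_n}=0$, so (\ref{i:up}) and Lemma~\ref{l:upper}(ii) give $d(c_n)\le s_n$. By \eqref{e:range}, there is $\lambda\notin\M$ with
$$s_n<d(\lambda)<s_{n+1},$$
and we can take $\lambda>1/4$ if $t\le t_*$. Theorem~\ref{t:jump}, applied to $\hat c=c_n$, gives a sequence of Misiurewicz parameters, real if required. Since $\Theta_{s_{n+1}}(c_n)\le\Theta_{s_n}(c_n)<S$, any sufficiently late term $c_{n+1}$ of this sequence lies in the interior of $\Delta_n$ and satisfies
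$$d(c_{n+1})>s_n,\qquad\Theta_{s_{n+1}}(c_{n+1})<S.$$
Lemma~\ref{l:cert} now provides $\Delta_{n+1}\subset\Delta_n$ satisfying (\ref{i:disk}) and (\ref{i:low}).

\medskip\noindent{\bf The limit parameter.}
Let $c=\lim c_n\in\partial\M$. It lies in every $\Delta_n$, so $d(c)\ge t$ by (\ref{i:low}). By (\ref{i:up}) we have $\Theta_t(c_n)<S$ for all $n$, and lower semicontinuity gives $\Theta_t(c)\le S$.

For each $k$ we have $K_c\subset f_{c_n}^{-k}(E)$ when $n$ is large. Since $\area K_{c_n}=0$, Lemma~\ref{l:upper}(i) gives $\area K_c\le CS/a_k$. Hence $\area K_c=0$. By parts (ii) and (iii) of that lemma, $J_c$ has upper box dimension at most $t$ and is poly-time computable. As $t\le d(c)\le\dim_HJ_c$, all three dimensions equal $t$. This proves (a).

\medskip\noindent{\bf Computability.}
If $t$ is lower computable, take the sequence $(s_n)$ computable. Conditions (\ref{i:disk})--(\ref{i:low}) are semi-decidable, by Lemmas~\ref{l:cert} and~\ref{l:mis}. We have shown that every pair $(c_n,\Delta_n)$ satisfying them has a successor. So an algorithm can find one by testing all candidate pairs in parallel; it does not need to know $\lambda$. By (\ref{i:disk}), this algorithm computes $c$, which proves (b).

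The first assertion of (c) follows from Lemma~\ref{l:cert}, which lets us enumerate the positive rationals below $d(c)$. For the second, it is enough to show that $\dim_HJ_c\in\{d(c),2\}$ for every real $c$. By (B), we may assume that $0\in J_c$ and $c\ne-2$. A quadratic polynomial has at most one non-repelling cycle. For real $c$ its multiplier would be real, so the cycle would be attracting or parabolic, and $0$ would lie in its basin. Hence there is no such cycle, and $K_c=J_c$. If this set has positive area, its dimension is $2$. Otherwise, since $P_c\subset\RR$ and $J_c\not\subset\RR$, Lemmas~\ref{l:shadow} and~\ref{l:upper}(ii) give $\dim_HJ_c=d(c)$. This completes the proof of the Main Theorem.\qed

\medskip
The induction can start equally well from any Misiurewicz parameter $c_1$, with any $t\in(d(c_1),2]$ and $s_1>d(c_1)$. Since $d(c_1)<2$, it follows that computable parameters with a poly-time Julia set of non-computable Hausdorff dimension are dense in $\partial\M$.

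\end{document}
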